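\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hcurl}[1]{H(\operatorname{curl};#1)}
\newcommand{\Hocurl}[1]{H_0(\operatorname{curl};#1)}
\newcommand{\Hq}[2]{H^{0,#1}(\operatorname{curl};#2)}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tO}{\widetilde\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{A short proof of quantitative Runge approximation for the time harmonic Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
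\keywords{Runge approximation; Maxwell's equations; Propagation of smallness}

\begin{abstract}
We give a short proof of Pohjola's quantitative Runge approximation theorem for the
time-harmonic Maxwell equations with anisotropic Lipschitz coefficients. The proof needs no
$L^p$ theory for the Maxwell system, no Besov spaces and no stability theorem for the Cauchy
problem. It also applies at resonant frequencies.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec_intro}

\noindent
This paper concerns the time-harmonic Maxwell system
\begin{align}\label{eq_ME}
\left\{
\begin{aligned}
\nabla\times E-i\omega\mu H&=0,\\
\nabla\times H+i\omega\veps E&=0,
\end{aligned}
\right.
\end{align}
in a bounded Lipschitz domain $\Omega\subset\R^3$, at a frequency $\omega\in\R\setminus\{0\}$.
We call a matrix function $a$ \emph{admissible} if it is real, symmetric and Lipschitz
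continuous, and if $c|\xi|^2\le a(x)\xi\cdot\xi\le c^{-1}|\xi|^2$ for some $c>0$ and all $x$ and
$\xi\in\R^3$. The permittivity $\veps$ and the permeability $\mu$ are always admissible. With
$u=(E,H)$ and
$$
\M u:=\big(i\nabla\times H-\omega\veps E,\;-i\nabla\times E-\omega\mu H\big),
$$
the system reads $\M u=0$. The factors $\pm i$ make $\M$ formally self-adjoint.

We write $\|\cdot\|_S$ and $(\cdot,\cdot)_S$ for the $L^2$ norm and inner product over a set $S$.
The space $\Hq{q}{S}$ consists of the fields $V\in L^q(S)^3$ with $\nabla\times V\in L^q(S)^3$, and
has the norm $(\|V\|_{L^q}^2+\|\nabla\times V\|_{L^q}^2)^{1/2}$. For $q=2$ it is denoted by
$\Hcurl{S}$, and $\Hocurl{S}$ is the closure of $C_0^\infty(S)^3$ in $\Hcurl{S}$.

\bigskip
\noindent
A Runge theorem says that solutions on a small set are limits of solutions on a larger one. For
elliptic equations such theorems go back to Lax \cite{L} and Malgrange \cite{M}, and for
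\eqref{eq_ME} with partial boundary data one was proved by Harrach, Lin and Liu \cite{HLL}.
R\"uland and Salo \cite{RS} estimated the size of the approximating solutions for scalar equations,
using an argument from control theory \cite{R}. Pohjola \cite{P} extended their estimate to
\eqref{eq_ME}.

To state his theorem, let $\Gamma\subset\p\Omega$ be relatively open and non-empty. Let
$A\subset\subset\Omega$ be an open set with Lipschitz boundary such that $\Omega\setminus\ov A$ is
connected, and put
\begin{align*}
\mathcal S_A&:=\big\{(E,H)\in\Hcurl{A}^2:\ \M(E,H)=0\text{ in }A\big\},\\
\mathcal S_\Omega&:=\big\{(E,H)\in\Hcurl{\Omega}^2:\ \M(E,H)=0\text{ in }\Omega,\
\supp(\nu\times E|_{\p\Omega})\subset\Gamma\big\}.
\end{align*}
Our purpose is to give a simpler proof of \cite[Theorem 1.1]{P}, in the following form.

\begin{thm}\label{thm_runge}
There are constants $C,k>0$, depending only on $\Omega,A,\Gamma,\omega,\veps$ and $\mu$, with the
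following property. Let $(E,H)\in\mathcal S_A\cap L^p(A)^6$ with $p>2$, let $q\in(2,p]$, and put
$m:=(1-2/q)/k$. Then for every integer $j\ge1$ there is $(E_j,H_j)\in\mathcal S_\Omega$ such that
\begin{align}
\big\|(E,H)-(E_j,H_j)|_A\big\|_{\Hcurl{A}^2}&\le\frac Cj\,\|(E,H)\|_{\Hq{q}{A}^2},\label{eq_error}\\
\|(E_j,H_j)\|_{\Hcurl{\Omega}^2}&\le Ce^{Cj^{2/m}}\|(E,H)\|_{L^2(A)^6}.\label{eq_cost}
\end{align}
\end{thm}

\noindent
In \cite{P} the boundary value problem in $\Omega$ is assumed to be well-posed. We do not need this
assumption. Also, the constants above do not depend on the field. The wording in \cite{P} allows
them to, and in that case one sequence and one pair $C,m$ serve for all $q\in(2,p]$ at once. Indeed,
take the sequence for $q=p$, and note that for a fixed non-zero field the ratio of its $H^{0,p}$
norm to its $H^{0,q}$ norm is bounded in $q\in(2,p]$, by H\"older's inequality.

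The proof in \cite{P} follows the scheme of \cite{RS}. It truncates the singular value
decomposition of the map from boundary data to fields on $A$, and bounds the error by the norm of a
dual solution on all of $\Omega\setminus\ov A$. To be small up to the boundary of this set, the dual
solution needs higher integrability. This brings in $L^p$ estimates for the Maxwell system, a
stability theorem for the Cauchy problem with data in Besov spaces, and interpolation of these
spaces. We keep the duality principle and make three changes.
\begin{enumerate}
\item We use the higher integrability of the given field, and never that of the dual solution $w$.
We extend the field by reflection to $\tilde u$, and express the error through the volume integral
$(\M\tilde u,w)$. Near the boundary the first factor is small by H\"older's inequality. Hence $w$ only
has to be bounded in $L^2$, and small away from the boundary.
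\item We generate the approximating fields by sources in a ball just outside $\Gamma$. The dual
solution is then observed in that ball, so there are no Cauchy data and no trace spaces to dualize.
\item We choose the source by Tikhonov regularization. This replaces the singular value
decomposition, together with the interior regularity and the qualitative Runge theorem used to
construct it.
\end{enumerate}
The first change is the main one. The devices in the other two are known. Enlarging the domain
across $\Gamma$ is standard in unique continuation \cite{ARRV,HLL}, and \cite{P} does so when treating
the Cauchy problem. Exterior sources are used for quantitative Runge approximation in \cite{EP,HS}.
Quadratic penalization is classical in approximate controllability \cite{GLH}. Zheng, Duan and Jing
\cite[Lemma 4.2]{ZDJ} combine it with a volume identity like ours, for scalar solutions that continue
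to a larger set, where a cutoff takes the place of the reflection.

\bigskip
\noindent
After these changes, the only unique continuation result we need is the interior estimate below.
For a bounded domain $U$, a point $x\in U$ and $\delta>0$ we put
$$
d(x):=\dist(x,\p U),\qquad B_x:=B\big(x,d(x)/4\big),\qquad U_\delta:=\{y\in U:\ d(y)>\delta\}.
$$

\begin{thm}\label{thm_small}
Let $U\subset\R^3$ be a bounded Lipschitz domain on which $\veps$ and $\mu$ are admissible, and let
$x_0\in U$. There are $C>0$ and $k\ge1$ such that
\begin{equation}\label{eq_small}
\|w\|_{U_\delta}\le C\delta\,\|w\|_U+e^{\delta^{-k}}\|w\|_{B_{x_0}}
\end{equation}
for all $\delta\in(0,1]$ and all $w\in L^2(U)^6$ with $\M w=0$ in $U$.
\end{thm}

\noindent
This follows from the three ball inequality of Nguyen and Wang \cite{NW}, which is also the starting
point of \cite{P}, by the usual chain of balls argument (compare \cite[Section 5]{ARRV}). The
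stability theorem for the Cauchy problem, \cite[Theorem 1.2]{P}, is neither used nor reproved here.

\medskip
\noindent
Theorem \ref{thm_small} is proved in section \ref{sec_small} and Theorem \ref{thm_runge} in section
\ref{sec_runge}. The three ball inequality is quoted without proof in \cite{P}. Since it matters that
its constants are uniform over small balls, we prove it in the appendix, section \ref{sec_app}. Apart
from basic facts about function spaces, the only result on Maxwell's equations that we quote is the
classical Fredholm alternative, stated as Proposition \ref{prop_fredholm}.

\section{Propagation of smallness}\label{sec_small}

\noindent
In this section $U$, $\veps$ and $\mu$ are as in Theorem \ref{thm_small}. Throughout the paper, $C$
and $c$ are positive constants that may change from line to line.

\subsection{The three ball inequality}

We use the inequality of \cite{NW} in the following scale invariant form, which is proved in the
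appendix.

\begin{prop}\label{prop_3balls}
There are $C_0\ge1$ and $\theta\in(0,1)$ such that
$$
\|w\|_{B(x,2r)}\le C_0\,\|w\|_{B(x,r)}^{\theta}\,\|w\|_{B(x,4r)}^{1-\theta}
$$
whenever $B(x,4r)\subset U$ and $w\in L^2(U)^6$ solves $\M w=0$ in $U$.
\end{prop}

\subsection{Proof of Theorem \ref{thm_small}}

Normalize $\|w\|_U=1$ and put $\eta:=\|w\|_{B_{x_0}}\le1$. If $|x-y|\le d(x)/5$, then
$d(y)\le6d(x)/5$, and so $B_y\subset B(x,d(x)/2)$. Proposition \ref{prop_3balls} with $r=d(x)/4$
therefore gives
\begin{equation}\label{eq_step}
\|w\|_{B_y}\le C_0\|w\|_{B_x}^{\theta}\qquad\text{if }|x-y|\le d(x)/5 .
\end{equation}

Every $y\in U$ is joined to $x_0$ by a unit speed curve $\gamma:[0,\ell]\to U$ with $\gamma(0)=y$,
$\ell\le C$ and $d(\gamma(t))\ge c_0t$, where $C$ and $c_0\in(0,1]$ do not depend on $y$. To see
this, first follow the axis of an interior cone of fixed size with vertex $y$, up to half of its
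height. This leads into a fixed compact subset of $U$. As $U$ is connected, the points of that subset
are joined to $x_0$ by curves of bounded length that stay a fixed distance away from $\p U$.

Let $y\in U_\delta$. Then $d(\gamma(t))\ge\max\{c_0t,\delta-t\}\ge c_0(\delta+t)/3$. Define
$$
t_0:=0,\qquad t_{i+1}:=\min\big\{\ell,\ t_i+c_0(\delta+t_i)/15\big\}.
$$
The numbers $\delta+t_i$ grow geometrically until $t_i=\ell$, so $t_N=\ell$ for some
$N\le C(1+\log(1/\delta))$. Thus $\theta^N\ge c\delta^\kappa$ for a constant $\kappa>0$. Moreover
$|\gamma(t_i)-\gamma(t_{i+1})|\le d(\gamma(t_{i+1}))/5$, so $N$ applications of \eqref{eq_step} give
$$
\|w\|_{B_y}\le C_0^{1/(1-\theta)}\,\eta^{\theta^N}\le C\eta^{c\delta^\kappa}.
$$
A maximal $\delta/4$-separated subset of $U_\delta$ has at most $C\delta^{-3}$ points $y$, and the
corresponding balls $B_y$ cover $U_\delta$. Hence
$$
\|w\|_{U_\delta}\le C\delta^{-3/2}\eta^{c\delta^\kappa}.
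$$
Put $k:=\kappa+1$. If $\eta\le e^{-\delta^{-k}}$, the right hand side is at most
$C\delta^{-3/2}e^{-c/\delta}\le C\delta$. Otherwise $\|w\|_{U_\delta}\le1\le e^{\delta^{-k}}\eta$. In
both cases \eqref{eq_small} holds. \qed

\section{Runge approximation}\label{sec_runge}

\noindent
We first extend the domain $\Omega$ and the given field, and then carry out the duality argument.

\subsection{Two extensions}

The following is the Fredholm alternative for a perfectly conducting cavity. It rests on the
compactness theorem of \cite{W,Pi}; see also \cite[Chapter 8]{Le} and \cite[Section 2.2]{HLL}.

\begin{prop}\label{prop_fredholm}
Let $G$ be a bounded Lipschitz domain on which $\veps$ and $\mu$ are admissible, and let
$\omega\in\R\setminus\{0\}$. Then $\M$, with domain $\Hocurl{G}\times\Hcurl{G}$, is self-adjoint in
$L^2(G)^6$. Its kernel is finite dimensional and its range is closed. In particular, if it is
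injective, then it has a bounded inverse $L^2(G)^6\to\Hocurl{G}\times\Hcurl{G}$.
\end{prop}

\noindent
We attach a small bump to $\Omega$ along $\Gamma$, and choose the medium in the bump so that $\omega$
is not resonant.

\begin{lem}\label{lem_domain}
There are a bounded Lipschitz domain $\tO\supset\Omega$, a point $x_0\in\tO$, and admissible
extensions of $\veps$ and $\mu$ to $\tO$, such that
\begin{enumerate}
\item[(i)] $U:=\tO\setminus\ov A$ is a connected Lipschitz domain, and $\p\Omega\cap\tO$ lies in a
compact subset of $\Gamma$;
\item[(ii)] $\dist(x_0,\p\tO)<\dist(x_0,\Omega)$;
\item[(iii)] $\M$ has a bounded inverse $R:L^2(\tO)^6\to\Hocurl{\tO}\times\Hcurl{\tO}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a coordinate cylinder around a point of $\Gamma$ in which $\Omega$ is the region below a
Lipschitz graph. Choose it so small that its closure misses $\ov A$ and meets $\p\Omega$ only in
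$\Gamma$. Define $\tO$ by adding to the graph function a small smooth bump that is non-negative,
non-zero and compactly supported. Every added point is joined to $\Omega\setminus\ov A$ by a vertical
segment, so (i) holds. Any $x_0\in\tO$ close enough to a point of $\p\tO\setminus\ov\Omega$ satisfies
(ii). Extend $\veps$ and $\mu$ as real symmetric Lipschitz matrices. They are admissible on $\tO$ if
the bump is small.

By (ii), the ball $B:=B_{x_0}$ is the same for the domains $U$ and $\tO$, and it does not meet
$\Omega$. Let $\chi(x):=\dist(x,\R^3\setminus B)$. Adding $n^{-1}\chi I$ to $\veps$ and $\mu$ keeps
them admissible, does not change them in $\Omega$, and turns $\M$ into $\M-n^{-1}\omega\chi$. By
Proposition \ref{prop_fredholm} it is enough to show that this operator is injective for some integer
$n\ge1$.

If not, there are $w_n$ in the domain of $\M$ with $\|w_n\|_{\tO}=1$ and
$\M w_n=n^{-1}\omega\chi w_n\to0$. As $\M$ has closed range and finite dimensional kernel, a
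subsequence converges in $L^2$ to some $w\in\ker\M$ of norm one. Now
$$
n^{-1}\omega\,(\chi w_n,w)_{\tO}=(\M w_n,w)_{\tO}=(w_n,\M w)_{\tO}=0 .
$$
Hence $(\chi w,w)_{\tO}=0$, that is, $w=0$ in $B$. Applying Theorem \ref{thm_small} in $\tO$ and
letting $\delta\to0$ gives $w=0$, a contradiction.
\end{proof}

\noindent
Fields on $A$ are extended by the standard reflection of one-forms.

\begin{lem}\label{lem_reflect}
Let $2\le q\le\infty$. Every $V\in\Hq{q}{A}$ has an extension $\tilde V$ to $\R^3$, compactly
supported in $\Omega$, with $\|\tilde V\|_{\Hq{q}{\R^3}}\le C\|V\|_{\Hq{q}{A}}$. The constant depends
only on $A$ and $\Omega$.
\end{lem}

\begin{proof}
Use a smooth partition of unity, and extend the piece with compact support in $A$ by zero. We may
then assume that $V$ is supported in a small ball around a point of $\p A$, inside a neighbourhood
$O\subset\subset\Omega$ where $A$ coincides with $\{x_3<\varphi(x')\}$ for a Lipschitz function
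$\varphi$ on $\R^2$. Extend $V$ by zero to this whole subgraph, and put
$$
\Phi(x):=\big(x',\min\{x_3,\,2\varphi(x')-x_3\}\big),\qquad
\tilde V:=\sum_l(V_l\circ\Phi)\,\nabla\Phi_l .
$$
The Lipschitz map $\Phi$ is the identity below the graph and a volume preserving reflection above
it. So $\tilde V$ extends $V$, and composition with $\Phi$ multiplies $L^q$ norms by $2^{1/q}$. If the
ball is small, $\tilde V$ is supported in $O$. Finally,
$$
\nabla\times\tilde V=\sum_{j<l}\big((\p_jV_l-\p_lV_j)\circ\Phi\big)\,\nabla\Phi_j\times\nabla\Phi_l .
$$
For $V\in C_0^\infty(\R^3)^3$ this follows from the chain rule and the identity
$\nabla\times(f\nabla g)=\nabla f\times\nabla g$ for Lipschitz $f,g$. It extends to general $V$,
since the restrictions of such fields are dense in $H(\operatorname{curl})$ of the subgraph
(translate vertically and mollify). The two formulas give the bound.
\end{proof}

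\subsection{Quantitative Runge approximation}

\begin{proof}[Proof of Theorem \ref{thm_runge}]
Take $\tO$, $U$, $x_0$ and $R$ from Lemma \ref{lem_domain}. Put $B:=B_{x_0}$, and let $k$ be the
exponent of Theorem \ref{thm_small} for $U$ and $x_0$. When $R$ is applied to a field on $A$ or $B$,
that field is first extended by zero. Since $R$ is self-adjoint, the bounded operator
$$
\A:L^2(B)^6\to L^2(A)^6,\qquad \A g:=(Rg)|_A,
$$
has the adjoint $\A^*r=(Rr)|_B$.

For every $g\in L^2(B)^6$ we have $(Rg)|_\Omega\in\mathcal S_\Omega$. Indeed, $\M Rg=0$ in $\Omega$
because $B\cap\Omega=\emptyset$. The electric part of $Rg$ is a limit in $H(\operatorname{curl})$ of
fields in $C_0^\infty(\tO)^3$. Its tangential trace on $\p\Omega$ is thus supported in the closure of
$\p\Omega\cap\tO$, which lies in $\Gamma$.

\medskip
Write $u=(E,H)$. For $\delta\in(0,1]$ put
$$
\alpha:=\delta e^{-\delta^{-k}},\qquad g:=(\A^*\A+\alpha^2)^{-1}\A^*u,\qquad r:=u-\A g .
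$$
Then $\A^*r=\alpha^2g$, and so
\begin{equation}\label{eq_energy}
X^2:=\|r\|_A^2+\alpha^2\|g\|_B^2=(r+\A g,r)_A=(u,r)_A .
\end{equation}
In particular $\alpha\|g\|_B\le X\le\|u\|_A$. The field $v:=(Rg)|_\Omega\in\mathcal S_\Omega$
therefore satisfies
\begin{equation}\label{eq_vcost}
\|v\|_{\Hcurl{\Omega}^2}\le C\alpha^{-1}\|u\|_A\le Ce^{2\delta^{-k}}\|u\|_A .
\end{equation}

To estimate the error $r=u-v|_A$, consider the dual solution $w:=Rr$. It solves $\M w=0$ in $U$, and
$$
\|w\|_U\le C\|r\|_A\le CX,\qquad \|w\|_B=\|\A^*r\|_B=\alpha^2\|g\|_B\le\alpha X .
$$
By Theorem \ref{thm_small} and the choice of $\alpha$, it follows that
$\|w\|_{U_\delta}\le C\delta X$. Let $\tilde u$ be the extension of $u$ given by Lemma
\ref{lem_reflect}. It lies in the domain of $\M$ on $\tO$, and $F:=\M\tilde u$ vanishes in $A$. Hence
\eqref{eq_energy} gives
$$
X^2=(\tilde u,\M w)_{\tO}=(F,w)_U
\le\|F\|_{U\setminus U_\delta}\|w\|_U+\|F\|_U\|w\|_{U_\delta},
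$$
and therefore
$$
\|r\|_A\le X\le C\big(\|F\|_{U\setminus U_\delta}+\delta\|F\|_U\big).
$$
Since $U$ is Lipschitz, $|U\setminus U_\delta|\le C\delta$. With $s:=\frac12-\frac1q\in(0,\frac12]$,
H\"older's inequality bounds the right hand side by $C\delta^s\|F\|_{L^q(U)^6}$, with $C$ independent
of $q$. Also $\M r=0$ in $A$, so the curls of the two components of $r$ are bounded pointwise by
$C|r|$. Together with Lemma \ref{lem_reflect} this gives
\begin{equation}\label{eq_verror}
\|u-v|_A\|_{\Hcurl{A}^2}\le C\delta^s\|u\|_{\Hq{q}{A}^2}.
\end{equation}

Now take $\delta:=j^{-1/s}$ and $(E_j,H_j):=v$. Then $\delta^s=1/j$ and
$\delta^{-k}=j^{k/s}=j^{2/m}$, so \eqref{eq_verror} and \eqref{eq_vcost} give \eqref{eq_error} and
\eqref{eq_cost}.
\end{proof}

\section{Appendix: Proof of the three ball inequality}\label{sec_app}

\noindent
Proposition \ref{prop_3balls} follows from a Carleman estimate for the div--curl system. Carleman
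estimates for anisotropic Maxwell systems are proved in \cite{EY} for $C^1$ coefficients and in
\cite{NW} for Lipschitz coefficients. We adapt instead the known argument for Dirac operators, which
splits the operator into a normal and a tangential part \cite{BW,BMW}.

\subsection{A Carleman estimate}

Let $Z:=\{\frac12<|x|<4\}$ and $\psi(x):=4-|x|$.

\begin{lem}\label{lem_carleman}
Let $a$ be admissible on $Z$. There are $\lambda\ge1$ and $C$, depending only on the ellipticity
constant of $a$ and an upper bound for its Lipschitz constant, such that with $\phi:=e^{\lambda\psi}$
$$
\tau\int e^{2\tau\phi}|V|^2\le
C\int e^{2\tau\phi}\big(|\nabla\times V|^2+|\nabla\cdot(aV)|^2+|V|^2\big)
$$
for all $\tau\ge1$ and all $V\in\Hcurl{Z}$ with compact support in $Z$ and $\nabla\cdot(aV)\in L^2(Z)$.
\end{lem}

\begin{proof}
By Friedrichs' lemma \cite{F}, if $P$ is a first order operator with Lipschitz coefficients and
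$V,PV\in L^2$ have compact support, then the mollifications $V_\rho$ satisfy $PV_\rho\to PV$ in $L^2$.
So we may assume that $V$ is smooth, and also that it is real. The constants below do not depend on
$\lambda,\tau\ge1$.

We use the quaternions $\mathbb H=\R\oplus\R^3$ with their Euclidean inner product
$\langle\cdot,\cdot\rangle$. For $\xi,\zeta\in\R^3$ one has
$\xi\zeta=-\xi\cdot\zeta+\xi\times\zeta$, and left multiplication by $\xi$ is skew-symmetric. Let
$\sigma_1,\sigma_2,\sigma_3\in\R^3$ be the columns of the Lipschitz matrix $a^{1/2}$, so that
$\sigma_j\sigma_l=-a_{jl}+\sigma_j\times\sigma_l$. Put $D:=\sum_j\sigma_j\p_j$ and
$v:=\sum_l\sigma_lV_l=a^{1/2}V$. Then
$$
Dv=-\sum_{j,l}a_{jl}\p_jV_l+\sum_{j<l}(\sigma_j\times\sigma_l)(\p_jV_l-\p_lV_j)+O(|V|),
$$
and so
\begin{equation}\label{eq_Dv}
|Dv|\le C\big(|\nabla\times V|+|\nabla\cdot(aV)|+|V|\big).
\end{equation}

The quaternion $n:=D\psi=a^{1/2}\nabla\psi$ and its inverse are bounded and Lipschitz on $Z$. Write
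$n^{-1}\sigma_j=y_j+b_j$ with $y_j\in\R$ and $b_j\in\R^3$. Then $n^{-1}D=Y+T$, where
$Y:=\sum y_j\p_j$ and $T:=\sum b_j\p_j$. The real part of $n^{-1}D\psi=1$ is $Y\psi=1$. Put
$$
z:=e^{\tau\phi}v,\qquad h:=\tau\lambda\phi,\qquad f:=n^{-1}e^{\tau\phi}Dv=Yz+Tz-hz,
$$
and note that $h\ge\tau\lambda$, $Yh=\lambda h$ and $|\nabla(h^{-1})|\le1$. Let
$$
I:=\int h|z|^2,\qquad J:=\int h^{-1}|\nabla z|^2,\qquad K:=\int|f|^2 .
$$
By \eqref{eq_Dv}, it is enough to show that $I\le CK$ for a suitable $\lambda$.

If $c_{jl}=-c_{lj}$ are quaternion valued functions with Lipschitz constants at most $C$, then
\begin{equation}\label{eq_null}
\Big|\sum_{j,l}\int\langle c_{jl}\p_jz,\p_lz\rangle\Big|
=\Big|\sum_{j,l}\int\langle(\p_lc_{jl})\p_jz,z\rangle\Big|\le C\sqrt{IJ}.
\end{equation}
For smooth $z$ the equality is an integration by parts, in which the second derivatives cancel. It
extends to our Lipschitz $z$ by approximation in $H^1$. We use \eqref{eq_null} twice. First,
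$$
|Dz|^2=\sum_{j,l}a_{jl}\langle\p_jz,\p_lz\rangle
+\sum_{j,l}\langle(\sigma_j\times\sigma_l)\p_jz,\p_lz\rangle ,
$$
and $Dz=n(f+hz)$. Divide by $h$, integrate, and apply \eqref{eq_null} with
$c_{jl}=h^{-1}\sigma_j\times\sigma_l$. This gives $J\le C(K+I+\sqrt{IJ})$, and hence
\begin{equation}\label{eq_J}
J\le C(K+I).
\end{equation}
Second,
$$
\tfrac14|f|^2\ge\langle f-Yz,Yz\rangle=\langle Tz,Yz\rangle-h\langle z,Yz\rangle .
$$
Multiplication by $b_j$ is skew-symmetric, so
$\langle Tz,Yz\rangle=\sum_{j,l}\langle c_{jl}\p_jz,\p_lz\rangle$ with
$c_{jl}=\frac12(y_lb_j-y_jb_l)$, and \eqref{eq_null} applies to this term. For the other term,
$$
-\int h\langle z,Yz\rangle=\frac12\int\Big(Yh+h\sum_j\p_jy_j\Big)|z|^2\ge\frac{\lambda-C}{2}\,I .
$$
With \eqref{eq_J} we obtain $\lambda I\le C(K+I+\sqrt{IJ})\le C(K+I)$. Fixing $\lambda$ large
completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop_3balls}}

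The change of variables $y\mapsto x+ry$ preserves the ellipticity constants. It multiplies $\omega$
and the Lipschitz constants by $r\le\operatorname{diam}U$. So it is enough to treat $x=0$ and $r=1$,
with constants that depend only on the ellipticity and on upper bounds for $|\omega|$ and the
Lipschitz constants. Write $B(t):=B(0,t)$ and $w=(E,H)$.

Since $\omega\ne0$, the system \eqref{eq_ME} gives $\nabla\cdot(\veps E)=\nabla\cdot(\mu H)=0$. Fix a
real $\chi\in C_0^\infty(Z)$ with $\chi=1$ for $1\le|x|\le3$. Apply Lemma \ref{lem_carleman} to
$\chi E$ with $a=\veps$ and to $\chi H$ with $a=\mu$, using the same $\lambda$. This gives
$$
\tau\int e^{2\tau\phi}\chi^2|w|^2\le C\int e^{2\tau\phi}\big(\chi^2+|\nabla\chi|^2\big)|w|^2 .
$$
For $\tau$ above a constant $\tau_0$, the term with $\chi^2$ on the right is absorbed. The weight
$\phi$ is a strictly decreasing function of $|x|$, and $\nabla\chi=0$ for $1\le|x|\le3$. Put
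$\beta_1:=\phi(\frac12)-\phi(2)>0$ and $\beta_2:=\phi(2)-\phi(3)>0$. Restricting the left hand
integral to $1<|x|<2$, and then adding $\|w\|_{B(1)}$, we get
$$
\|w\|_{B(2)}\le C\big(e^{\tau\beta_1}\|w\|_{B(1)}+e^{-\tau\beta_2}\|w\|_{B(4)}\big)
$$
for $\tau\ge\tau_0$. After enlarging $C$, this holds trivially for $0\le\tau\le\tau_0$ as well. If
$\|w\|_{B(1)}=0$, let $\tau\to\infty$. Otherwise choose $\tau\ge0$ so that
$e^{\tau(\beta_1+\beta_2)}=\|w\|_{B(4)}/\|w\|_{B(1)}$. The claim follows with
$\theta=\beta_2/(\beta_1+\beta_2)$. \qed

\end{document}
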